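# Online Power-Down with Hard Deadlines: The Optimal Ratio with Migration and Nearly Tight Bounds Without

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs with hard deadlines arrive online, and together they fit on one processor. A scheduler with two processors must complete them while paying for wake-ups, standby time and busy time. Chen, Kao, Lee, Rutter and Wagner introduced this problem in 2014. The best bounds we know of on its deterministic competitive ratio are 2.1 and 3, due to Liang, Iwama and Liao. We show that if jobs may migrate, the optimal ratio is exactly $1+\sqrt2$. More generally, if busy power is $b\ge1$ times standby power, the optimal ratio is $2+x$, where $(1+x)(1+bx)=2$. If jobs may not migrate, we give a $(3+\sqrt5)/2\approx2.618$-competitive algorithm and a lower bound of $2.546$. Both lower bounds allow the online algorithm any number of processors.

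## 1. Introduction

An idle processor can stay on and consume standby power, or turn off and pay to wake up later. If requests must be served on arrival, this is the ski-rental problem, whose optimal deterministic ratio is 2 (Karlin et al. 1988). Deadlines let the scheduler postpone work, so that one wake-up serves many jobs. Postponing is risky, however, because a later job may need the very time that was reserved for the postponed work.

**Power-down with hard deadlines.** Chen et al. (2014) study this trade-off under the promise that the input is feasible on one processor. The online algorithm has a second processor with which to resolve conflicts, and it is compared with the best offline one-processor schedule. They proved a lower bound of 2.06 and gave a 4-competitive algorithm. Liang et al. (2022) improved these bounds to 2.1 and 3. This leaves the following question.

> *What is the best competitive ratio of a deterministic algorithm that never misses a deadline?*

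**Our main contributions.** We treat the problem both with and without job migration. Let $b\ge1$ be the ratio of busy power to standby power.

> **Main result (informal).** With migration, we determine the optimal ratio for every $b$. Without migration, we confine the worst-case ratio to an interval of length less than $0.072$.

| $b$ | With migration: exact | Without: lower bound | Without: upper bound |
|---|---|---|---|
| 1 (worst case) | 2.4142… | 2.5468… | 2.6180… |
| 2 | 2.2807… | 2.3445… | 2.3660… |
| 5 | 2.1483… | 2.1676… | 2.1708… |

Under either convention, both earlier bounds are improved. The original formulation forbids migration, and there we do not obtain the exact value.

### 1.1. Summary of our Techniques

**A restricted adversary.** The lower bounds use rounds that begin with one tiny job. If the algorithm delays this job, the adversary sets a trap that forces a second wake-up. One number records how much more an offline schedule must pay to be on, rather than off, at the end of a round.

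**Blocks and guarded deferral.** Our algorithms wake a fixed time before they have to and then run a timed *block*. They may turn off with work still pending. With migration, a priority rule ensures that the second processor is not needed at the start of a block. This saves exactly enough to match the lower bound.

**The offline lead.** A flexible job can be run long before the online algorithm reacts to it, so a block cannot simply be charged to what the optimum does at the same time. We track how far ahead the offline schedule can be. Each block is then paid for by offline on-time, by this accumulated lead, or by an offline wake-up.

### 1.2. Practical Insights

The optimal policy has one parameter. Measure time in break-even periods, so that one unit of standby costs as much as a wake-up. For $b=1$, the policy wakes when the slack of the pending work falls to about $0.41$. Unless a conflict occurs, it reconsiders about $1.41$ units later. As busy power grows relative to standby power, the margin shrinks and the ratio approaches the ski-rental value 2.

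Section EC.1 discusses further related work.

## 2. Preliminaries

**Setting & notation.** There are finitely many jobs. Job $j$ has arrival time $a_j$, deadline $d_j$ and size $c_j>0$. Jobs may be preempted, and no job runs on two processors at once. *With migration*, a preempted job may resume on another processor. *Without migration*, each job uses only one processor.

All processors start and end off. We normalize the wake-up cost and the standby power to 1, and busy power is $b\ge1$. Writing $W=\sum_jc_j$, a schedule costs
$$
\#\text{wake-ups}+\text{total on-time}+(b-1)W. \tag{1}
$$
Schedules have finitely many switches and preemptions.

**Assumption 1 (Feasibility).** For all $s<t$, the jobs with $[a_j,d_j]\subseteq[s,t]$ have total size at most $t-s$.

**Timeline.** At time $a_j$ the algorithm learns $d_j$ and $c_j$. At every moment it decides which processors are on and what they run. It must meet all deadlines on every input satisfying Assumption 1.

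**Definition 1 (Competitive ratio).** Let OPT be the least cost of a feasible one-processor schedule. An algorithm is *$\rho$-competitive* if $\mathrm{ALG}\le\rho\cdot\mathrm{OPT}+O(1)$ on all inputs.

**Latest start time.** For a set $S$ of pending jobs, let $V_S(\tau)$ be the remaining work in $S$ that is due by $\tau$. Define
$$
\lambda(S)=\min_{j\in S}\big(d_j-V_S(d_j)\big),\qquad\lambda(\emptyset)=\infty.
$$
A deadline $\tau$ of $S$ is *violated* at time $t$ if $V_S(\tau)>\tau-t$.

We use two standard facts about earliest-deadline-first (EDF) on one processor (Dertouzos 1974, Horn 1974). If $\lambda(S)\ge t$, running EDF on $S$ from time $t$ preserves this inequality and meets all deadlines. EDF also meets all deadlines of any subset of the input, provided it works whenever a job of that subset is pending.

**Three constants.** Put $\beta=1+(1+x)b$. Let $x_1,x_2,x_3$ be the unique positive solutions, respectively, of
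$$
x\beta=1,\qquad x\,\frac{\beta^2}{\beta+1}=1,\qquad x(\beta-1)=1. \tag{2}
$$
The left sides increase with $x$, and $\beta>\beta^2/(\beta+1)>\beta-1$. Hence $x_1<x_2<x_3$. Since $x_3(1+x_3)=1/b$, all three satisfy $x(1+x)\le1$.

### 2.1. Discussion on the Model Primitives

**The second processor.** Suppose a one-processor algorithm delays a job. A new job can then fill the rest of that job's window while the input remains feasible. A second processor is therefore what makes postponement possible.

**Strength of the bounds.** Our algorithms use two processors and need no additive constant. Our lower bounds allow any number of processors and any additive constant. They also hold if the offline schedule may use several processors, since this can only lower its cost.

## 3. An Optimal Algorithm with Migration

### 3.1. Warmup: One Tiny Job

The following informal calculation explains the constant. A tiny job has deadline $d$, and the algorithm wakes at $d-x$. The optimum could serve the job at $d$, so the algorithm stays on until $d+1$ in case more work arrives. If none does, the ratio is $2+x$.

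Alternatively, a job filling $[d-x,d]$ arrives just as the algorithm wakes. A second processor is needed, and the ratio is $(3+bx)/(1+bx)$. The two ratios agree when $(1+x)(1+bx)=2$, that is, at $x=x_1$.

Section EC.2 proves that no adaptive choice of waking and idling times does better.

**Proposition 1.** *No deterministic algorithm has competitive ratio below $2+x_1$, even with migration.*

### 3.2. Optimal Scheduling via Guarded Deferral

Fix $x=x_1$, and call the two processors the *primary* and the *helper*. The primary is on during a sequence of *blocks*. A block is *warm* if it starts exactly when the previous one ends, so that no wake-up is paid. Otherwise it is *cold*.

Pending jobs are divided into a deferred set $F$ and an active set $A$. A block has a planned end $E$ and a *guard time* $T$, until which the deferred jobs can safely wait.

> **Algorithm 1.** Arriving jobs enter $A$. At each time $t$, apply these rules in order.
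>
> 1. If the helper is on and $\lambda(F)\ge\max\{D,t\}+1$, turn it off and set $T=E=\max\{D,t\}+1$.
> 2. If the helper is off and $t=E$, end the current block.
> 3. If no block is in progress:
>    - If $\lambda(A\cup F)\le t+x$, start a block with $E=t+x+1$. Set $T=t+x$ if it is cold and $T=t$ if it is warm.
>    - Otherwise, move $A$ into $F$. The primary is off.
> 4. If a block is in progress and the helper is off:
>    - If $\lambda(A\cup F)\ge\max\{T,t\}$, move $A$ into $F$.
>    - Otherwise, if $t\ge T$, turn the helper on and let $D$ be the largest violated deadline of $A\cup F$.
>
> While the helper is on, it runs EDF on $F$ and the primary runs EDF on $A$. During the rest of a block, the primary runs EDF on $A$, or on $F$ if $A$ is empty.

**Lemma 1.** *Algorithm 1 meets all deadlines and wakes the helper at most once per block. During a block, $\lambda(F)\ge\max\{T,t\}$ whenever the helper is off.*

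*Proof.* Outside blocks we have $\lambda(F)>t+x$, so the invariant holds when a cold block starts. A warm block inherits $\lambda(F)\ge t$ from its predecessor.

Rule 4 enlarges $F$ only if the invariant is preserved. Before $T$, leaving $F$ untouched also preserves it. From $T$ on, the helper is off only if $A$ is empty, and then the primary runs EDF on $F$. While the helper is on, it maintains $\lambda(F)\ge t$, and Rule 1 restores the invariant when it stops. Thus no deferred job is late.

Since $A$ was last empty, the primary has run EDF on exactly the jobs that have arrived since then. Thus no active job is late. Finally, Rule 1 sets $T=E$, so the block ends before Rule 4 can wake the helper again. ∎

Every block completes a job or performs at least one unit of work, so there are finitely many blocks. Denote them by $[t_i,E_i]$ for $i=1,\dots,n$, and let $U$ be their union. Each has a *checkpoint* $D_i$ and an *excess* $e_i$:

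- A *plain* block does not use the helper. Set $D_i=t_i+x$ and $e_i=0$. Then $E_i=D_i+1$.
- An *assisted* block uses the helper during some interval $[s_i,h_i]$. Let $D_i$ be the deadline chosen in Rule 4, and set $e_i=\max\{D_i,h_i\}-t_i$. The block has length $1+e_i$.

**The offline lead.** Fix any feasible one-processor schedule. Let $O$ be its on-set, a union of $\nu$ disjoint closed intervals. The *lead* $Y_t$ starts at 0 and rises at rate 1 on $O\setminus U$. It falls at rate 1 on $U\setminus O$ as long as it is positive, and otherwise it is constant.

Call a time $t$ *covered* if $t\in O$ or $Y_t>0$. The lead cannot fall by more than it has risen, so
$$
\text{the covered part of }U\text{ has measure at most }|O|. \tag{3}
$$
On an interval $[s,s']\subseteq U$, the lead is nonincreasing and the covered measure is
$$
\min\big\{s'-s,\ Y_s+|O\cap[s,s']|\big\}. \tag{4}
$$
If the second term is strictly larger than the first, then $Y_{s'}>0$.

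Write $V_t(\tau)$ for $V_{A\cup F}(\tau)$ at time $t$.

**Lemma 2.** *For all $t\le\theta\le\tau$, we have $V_t(\tau)\le Y_t+|O\cap[t,\theta]|+\tau-\theta$.*

*Proof.* Let $Z_t(\tau)$ be the offline schedule's remaining work on arrived jobs due by $\tau$. Put
$$
M_t(\tau)=\max_{\tau'\ge\tau}\big(V_t(\tau')-\tau'\big),\qquad N_t(\tau)=\max_{\tau'\ge\tau}\big(Z_t(\tau')-\tau'\big).
$$
We show that $M_t(\tau)\le Y_t+N_t(\tau)$ for all $t$ and $\tau$. This holds initially.

Suppose job $j$ arrives, and consider a term $\tau'$ of $M_t(\tau)$. If $\tau'<d_j$, the term is unchanged and the right side does not decrease. If $\tau'\ge d_j$, apply the inequality at $\tau'$. Both of its sides rise by $c_j$, and $N_t(\tau')\le N_t(\tau)$.

Between arrivals, $M_t(\tau)$ never rises. The quantity $Y_t+N_t(\tau)$ does not fall outside $U$, falls at rate at most 1 inside $U$, and is always at least $-\tau$. It therefore suffices to show that inside $U$, $M_t(\tau)$ falls at rate at least 1 whenever it exceeds $-\tau$.

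In that case every maximizer $\tau'$ has $V_t(\tau')>0$. We claim that some processor is running a job due by $\tau'$. By the EDF rules, this can fail only if the helper is off, $A\neq\emptyset$, and all pending jobs due by $\tau'$ are deferred. Then Lemma 1 gives $V_t(\tau')-\tau'\le-T$. By Rule 4, $t<T$ and some pending deadline $\tau''$ has $V_t(\tau'')-\tau''>-T$. Since $\lambda(F)\ge T$, an active job is due by $\tau''$. Hence $\tau''>\tau'$, contradicting that $\tau'$ is a maximizer.

Finally, offline feasibility gives $Z_t(\tau')\le|O\cap[t,\theta]|+\tau'-\theta$ for all $\tau'\ge\tau$. Thus $N_t(\tau)\le|O\cap[t,\theta]|-\theta$, and the lemma follows. ∎

**Lemma 3.** *Let $H=\sum_ie_i$. Then $|O|\ge H$ and $\nu+|O|\ge n+H$.*

*Proof.* **Plain blocks.** We claim that some time in $[t_i,D_i]$ is covered. Otherwise $Y_{t_i}=0$ and, since $O$ is closed, $O$ misses $[t_i,D_i+\eta]$ for some $\eta>0$. Rule 3 supplies a deadline $\tau$ with $V_{t_i}(\tau)>0$ and $V_{t_i}(\tau)\ge\tau-D_i$. This contradicts Lemma 2 with $\theta=\min\{\tau,D_i+\eta\}$.

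**Assisted blocks.** Drop the index $i$. We have $V_s(D)>D-s$. Lemma 2 with $\theta=\tau=D$ gives $Y_D>0$. Since the lead is nonincreasing in a block, all of $[t,D]$ is covered.

We claim that the block has covered measure at least $e$. This is immediate if $h\le D$, so suppose $h>D$. Just before $h$, let the deadline $\tau$ attain $\lambda(F)$. The difference between $\tau-V_F(\tau)$ and the current time is then less than 1, and it stays constant up to $h$. Since Rule 1 applies at $h$, no deferred job due by $\tau$ remains at that time. Hence $\tau<h+1=E$.

The helper runs EDF on a fixed set, so all its work was due by $E$. Its work after time $D$ was due after $D$. Therefore
$$
V_s(E)\ge V_s(D)+h-D>h-s.
$$
By Lemma 2 and (4), at least $h-s$ of $[s,E]$ is covered. Adding $[t,s]$ proves the claim.

**Counting.** Every block has covered measure at least $e_i$, so (3) gives $|O|\ge H$.

Now let $i<n$. If all of $[D_i,E_i]$ is covered, block $i$ has covered measure at least $1+e_i$. Otherwise, at some time in $[D_i,E_i]$ the offline processor is off and the lead is zero. Some time in $[t_{i+1},D_{i+1}]$ is covered, so there is an offline wake-up in $(D_i,D_{i+1}]$. These intervals are disjoint. There is also a wake-up by time $D_1$, which we assign to block $n$. Summing and using (3) gives $\nu+|O|\ge n+H$. ∎

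**Theorem 1.** *With migration, Algorithm 1 is $(2+x_1)$-competitive, and this ratio is optimal for every $b\ge1$. Its largest value is $1+\sqrt2$, at $b=1$.*

#### 3.2.1. Proof of Theorem 1

Apply Lemma 3 first to a schedule that is on only while busy, and then to an optimal schedule. This gives
$$
W\ge H,\qquad\mathrm{OPT}\ge n+H+(b-1)W. \tag{5}
$$
Let $\rho=2+x$, and let $g_i$ be the number of wake-ups plus the on-time of both processors in block $i$. It suffices to show that
$$
g_i+(b-1)e_i\le\rho(1+be_i). \tag{6}
$$
Indeed, (1), (5) and (6) give
$$
\mathrm{ALG}\le\rho(n+bH)+(b-1)(W-H)\le\rho\big(n+H+(b-1)W\big)\le\rho\cdot\mathrm{OPT}.
$$

With $\gamma=(1+x)b-1>0$, inequality (6) reads $g_i\le2+x+(2+\gamma)e_i$. There are three cases.

- A plain block has $g_i\le2+x$.
- A warm assisted block has one wake-up, primary time $1+e_i$, and helper time at most $e_i$. Thus $g_i\le2+2e_i$.
- A cold assisted block has two wake-ups, and its helper starts no earlier than $t_i+x$. Thus $e_i\ge x$ and $g_i\le3-x+2e_i$. By (2), $\gamma e_i\ge\gamma x=1-2x$.

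So (6) holds in every case. Optimality follows from Proposition 1. ∎

## 4. Nearly Optimal Algorithms without Migration

Without migration, partly executed jobs cannot be handed to the helper. The helper must take newly arriving jobs instead, and it may be needed from the very start of a block.

### 4.1. An Overflow Algorithm

Fix $x=x_3$ and $L=1+x$. Simultaneous arrivals are handled one at a time.

> **Algorithm 2.** Let $S$ be the pending jobs assigned to the primary. Each processor, while on, runs EDF on its own jobs.
>
> 1. If no block is in progress, start one as soon as $\lambda(S)\le t+x$, or when a job $j$ arrives with $\lambda(S\cup\{j\})\le t+x$. Its planned end is $t+L$.
> 2. Assign an arriving job $j$ to the primary if $\lambda(S\cup\{j\})\ge t$. Otherwise $j$ *overflows*: assign it to the helper, wake the helper if necessary, and cancel the planned end.
> 3. Let $D$ be the largest deadline violated at any overflow of the current block. Turn the helper off at the first time $h\ge D$ at which $S$ has no job due by $h+L$. Set the planned end to $h+1$.

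The primary maintains $\lambda(S)\ge t$. An overflowing job is due by $D$, so the helper stays on throughout that job's window. Hence all deadlines are met.

Plain blocks are defined as before. For an assisted block, let $D_i$ and $h_i$ be the final values of $D$ and $h$, and put $e_i=h_i-t_i$. Again the block has length $1+e_i$.

**Lemma 4.** *In a cold block, every violated deadline exceeds $t_i+x$. If the helper turns off at $h$, then every deadline violated before the primary next turns off exceeds $h+L$.*

*Proof.* Suppose that at some moment $S$ has no job due by $\tau$, and that the primary stays on until $\tau$ is violated at time $t$. Let $r$ be the last such moment. Since $r$, the primary has continuously run jobs whose windows lie in $[r,\tau]$. Including the overflowing job, such jobs have total size greater than $(t-r)+(\tau-t)$. This contradicts Assumption 1.

Just before a cold block, $S$ has no job due by $t_i+x$. At time $h$, it has no job due by $h+L$. Both claims follow. ∎

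In particular, $D_{i+1}\ge E_i+x$ whenever block $i$ is assisted.

**Lemma 5.** *The conclusions of Lemma 3 hold for Algorithm 2.*

*Proof.* The helper may now wait for work that is due after the block ends. To account for this, we build a set $X\subseteq O$ of *reserved* times as the schedule proceeds. Assisted block $i$ will reserve a set $X_i\subseteq(h_i,h_i+L]$ at time $h_i$. By Lemma 4, this set does not extend beyond $D_{i+1}$.

Define the lead and the covered times using $O\setminus X$ in place of $O$. Then (3) becomes
$$
|\text{covered part of }U|+|X|\le|O|. \tag{7}
$$
Let $Z_t(\tau)$ be the currently unreserved time after $t$ that the offline schedule spends on arrived jobs due by $\tau$. We maintain
$$
V_S(\tau)\le Y_t+Z_t(\tau)\quad\text{for all }\tau. \tag{8}
$$
An arrival $j$ preserves (8), even with $S\cup\{j\}$ on the left. Between arrivals and reservations, the right side falls only at covered times of $U$, and at rate at most 1. In $U$, the left side falls at rate 1 whenever it is positive. So only reservations need to be checked.

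As in Lemma 3, (8) shows that a plain block has a time in $[t_i,D_i]$ at which the offline processor is on or the lead is positive. For an assisted block, apply (8) at an overflow that violates $D_i$. This gives $Y>0$ throughout $[t_i,D_i]$.

Let $q$ be the uncovered measure of $[D_i,h_i]$. Throughout $[D_i,h_i)$, the primary runs jobs due by $h_i+L$. Hence, at time $h_i$, inequality (8) has slack at least $q$ for every $\tau\ge h_i+L$.

If $q=0$, put $X_i=\emptyset$. If $q>0$, then $Y_{h_i}=0$, so $Z_{h_i}(h_i+L)\ge q$. Let $X_i$ be the first $q$ units of the time counted by this quantity. Reserving $X_i$ preserves (8) for $\tau\ge h_i+L$ because of the slack. It preserves (8) for smaller $\tau$ because the left side is zero.

Credit block $i$ with its covered measure plus $|X_i|$. This is at least $e_i$, so (7) gives $|O|\ge H$.

Now let $i<n$. Suppose that at some time in $[D_i,E_i]$ the offline processor is off and the lead is zero. Then it wakes in $(D_i,D_{i+1}]$, as before. Otherwise, since earlier reservations end by $D_i$, we have $X_i=\emptyset$ and all of $(D_i,E_i]$ is covered. The credit is then at least $1+e_i$. Assigning the first wake-up to block $n$ completes the count. ∎

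**Theorem 2.** *Algorithm 2 never migrates a job and is $(2+x_3)$-competitive. This ratio is at most $(3+\sqrt5)/2$.*

*Proof.* By Lemma 5, it suffices to verify (6). Here $\gamma=(1+x)b-1=(1-x)/x$. Therefore $\gamma x=1-x$ and $\gamma L=(1-x^2)/x\ge1$.

Plain blocks satisfy (6) as before. Suppose a block wakes the helper $k\ge1$ times.

- If it is cold, then $g_i\le2+k+2e_i$. Lemma 4 gives $e_i\ge x+(k-1)L$, so $\gamma e_i\ge k-x$.
- If it is warm, then $g_i\le1+k+2e_i$. Lemma 4 gives $e_i\ge(k-1)L$, so $\gamma e_i\ge k-1$.

In both cases $g_i\le2+x+(2+\gamma)e_i$. ∎

### 4.2. Migration Strictly Helps

**Theorem 3.** *Without migration, no deterministic algorithm has competitive ratio below $2+x_2$. For $b=1$, this is the real root $2.5468\ldots$ of $\rho^3=2\rho^2+\rho+1$.*

The adversary waits until a delayed tiny job has been started, and then releases a longer job with some slack. If the algorithm starts it at once on another processor, it has paid a second wake-up for little work. Otherwise, a stream of tiny urgent jobs forces a second processor to stay on while the longer job runs. Section EC.2 gives the proof.

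## 5. Conclusion & Future Directions

With migration, the deterministic competitive ratio is now known for all power parameters, and two processors attain it. Forbidding migration strictly increases the ratio.

**Future research.** The exact ratio without migration remains open between $2+x_2$ and $2+x_3$. Closing this gap may require the two processors to exchange roles while partly executed jobs remain on both. We have also not addressed randomized algorithms or processors with several sleep states.

---

## EC.1. Further Related Work

*Online power-down.* The closest papers are Chen et al. (2014) and Liang et al. (2022). Three ideas used here come from that line of work: waking somewhat before the last feasible moment, using a second processor for conflicts, and punishing delay with an urgent job. What we add is the guard rule, the charging through the offline lead, and the adversaries below. Irani et al. (2007) use procrastination in a model with speed scaling. Augustine et al. (2008) treat several sleep states when work cannot be postponed.

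*Offline power-down.* Baptiste et al. (2012) solve the one-processor problem in polynomial time. Antoniadis et al. (2020) give approximation algorithms for parallel machines.

*Work functions.* Recording the offline cost of ending in each state, as our adversary does, is a standard device from metrical task systems (Borodin et al. 1992).

## EC.2. Missing Proofs

### EC.2.1. The Common Adversary

Take $x=x_1$ for Proposition 1 and $x=x_2$ for Theorem 3. Put
$$
u=1+x,\qquad\rho=2+x,\qquad\kappa=\frac{1-x}{x},\qquad\varphi(m)=m-(x-um)^+.
$$
The function $\varphi$ is concave, and $\varphi(m)\le m$. Fix a small $\varepsilon>0$. Constants in $O(\varepsilon)$ depend only on $b$.

**Rounds.** A round starts at a time $s$ when all online processors are off and no job is pending. The adversary maintains numbers $C$ and $m\in[0,1]$, together with two offline schedules that finish all earlier jobs by $s$. One costs at most $C$. The other costs at most $C+m$ and is on at time $s$. Initially $C=0$ and $m=1$.

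At time $s+\varepsilon$, the adversary releases a job $J$ of size $2\varepsilon$ with deadline $d=s+xm+4\varepsilon$. Let $t_0$ be the first time at which half of $J$ has been executed. The round is *prompt* if $t_0\le s+3\varepsilon$, and then nothing more is released in it. Otherwise the adversary sets a trap at $t_0$, as described below.

The round ends at the first time $s'>t_0$ at which no job is pending and all processors are off. If there is no such time, the algorithm's cost is infinite.

We will update $(C,m)$ to $(C',m')$ so that
$$
\text{online cost of the round}\ \ge\ \rho(C'-C)+\varphi(m')-\varphi(m)-O(\varepsilon). \tag{9}
$$
After $N$ rounds, this gives $\mathrm{ALG}\ge\rho\cdot\mathrm{OPT}-2-O(N\varepsilon)$. Each round contains a wake-up, so $\mathrm{ALG}\ge N$. Letting $N\to\infty$ and then $\varepsilon\to0$ proves the lower bound $\rho$, whatever the additive constant.

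**Prompt rounds.** Put $\ell=s'-s$. The online cost is at least $1+\ell-O(\varepsilon)$. This is clear if some processor is on throughout $[t_0,s')$. Otherwise there is a second wake-up. All gaps occur before $d$, so that wake-up pays for them.

Offline, we extend the schedule that is on at $s$ and run $J$ immediately. This allows $C'=C+m+O(\varepsilon)$. There are three ways to be on at $s'$: wake again, stay on, or use the schedule of cost $C$ and wake just in time to finish $J$ at $\min\{d,s'\}$. So we may take
$$
m'=\min\{1,\ \ell,\ 1-m+(\ell-xm)^+\}.
$$
For (9), we need $\rho m-\varphi(m)+\varphi(m')\le1+\ell$. Note that $\rho m-\varphi(m)=\max\{um,x\}$.

- If $um\le1$, it suffices that $\varphi(m')\le\ell$.
- If $um>1$ and $\ell\ge xm$, then $\varphi(m')\le m'\le1+\ell-um$.
- If $um>1$ and $\ell<xm$, then $m'\le\min\{\ell,1-m\}$. Hence $\varphi(m')\le m'-x+um'\le1+\ell-um$.

**Rounds with a trap.** Now put
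$$
z=d-t_0\ge\varepsilon,\qquad\ell=s'-t_0,\qquad\mu=\min\{m+t_0-s,\ 1\}.
$$
Since $t_0>s+3\varepsilon$, an offline schedule can finish $J$ at $t_0$, and be on at that time, for a total of $C+\mu+O(\varepsilon)$. We will use the inequality
$$
u\mu+\kappa z\le1+\varphi(m)+O(\varepsilon). \tag{10}
$$
Up to $O(\varepsilon)$, we have $z\le um-\mu$, and $(m,\mu)$ lies in the triangle with vertices $(0,0)$, $(1,1)$ and $(1/u,1)$. The expression $u\mu+\kappa(um-\mu)$ is linear and $\varphi$ is concave, so it suffices to check the vertices. They give, respectively,
$$
0\le1-x,\qquad u+\kappa x\le2,\qquad u\le1+1/u.
$$
The second holds with equality, and the third is equivalent to $x(1+x)\le1$. This proves (10).

The next lemma handles traps during which the offline processor stays on.

**Lemma EC.1.** *Let $\zeta=\min\{z,\ell\}$. Suppose the trap jobs have total size $w$ and fit on one processor in $[t_0,t_0+\zeta]$. Suppose also that the online cost of the round is at least*
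$$
2+\ell+(b-1)w+(ub-\kappa)z-O(\varepsilon).
$$
*Then (9) holds for a valid choice of $(C',m')$.*

*Proof.* Take $C'=C+\mu+\zeta+(b-1)w+O(\varepsilon)$ and $m'=\min\{1,\ell-\zeta\}$. Up to $O(\varepsilon)$, the right side of (9) minus the online cost is at most
$$
\rho\mu+u\zeta+u(b-1)w-(ub-\kappa)z-2-\varphi(m).
$$
Since $w\le\zeta\le z$ and $\mu\le1$, this is at most $u\mu+\kappa z-1-\varphi(m)$. Now apply (10). ∎

### EC.2.2. Proof of Proposition 1

For $x=x_1$ we have $\kappa=ub$. The trap is one job of size $z$ with window $[t_0,d]$. Half of $J$ remains and is also due by $d$, so two processors must be woken. Some processor is on throughout $[t_0,s')$. The online cost is therefore at least $2+\ell+(b-1)z$, and Lemma EC.1 applies with $w=z$. ∎

### EC.2.3. Proof of Theorem 3

Let $x=x_2$ and $p=\beta z/(\beta+1)$. By (2),
$$
\beta p-z=\kappa z,\qquad(ub-\kappa)z=p. \tag{11}
$$
At $t_0$, release a job $K$ of size $p$ with deadline $d$. Put $\delta=\varepsilon/10$, so that $p>4\delta$. Let $t_1$ be the first time at which $K$ has received $\delta$ units of processing, and let $P$ be its processor.

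**Case 1: $P$ is not the processor of $J$, and $t_1\le t_0+2\varepsilon$.** Release nothing more. Put $y=\ell-p$ and $g=z-p$.

There have been two wake-ups by $t_1$. Any later gap in which all processors are off occurs before $d$ and forces a third. Hence the online cost is at least $2+bp+y-O(\varepsilon)$.

Offline, running $K$ immediately allows $C'=C+\mu+bp+O(\varepsilon)$. To be on at $s'$, we can wake again, stay on, or use the schedule of cost $C$ and run $J$ and $K$ so that they finish at $\min\{d,s'\}$. So we may take
$$
m'=\min\{1,\ y,\ 1-\mu+(y-g)^+\}.
$$
We claim that $\varphi(m')\le1-\mu+y-g$. This is immediate if $y\ge g$. Otherwise $m'\le\min\{y,1-\mu\}$, and
$$
1-\mu+y-\varphi(m')\ \ge\ m'+(x-um')^+\ \ge\ x/u\ \ge\ g.
$$
The last step holds for small $\varepsilon$, because $g\le(x+4\varepsilon)/(\beta+1)$ and $\beta+1>u$.

By (11), $ubp-g=\kappa z$. Therefore
$$
\rho(\mu+bp)+\varphi(m')-\varphi(m)\le2+bp+y+\big(u\mu+\kappa z-1-\varphi(m)\big),
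$$
and (10) gives (9).

**Case 2: otherwise.** Divide $[t_1,d]$ into equal slots of length at most $\delta$. At the start of a slot, release a job that exactly fills it, provided that just before that moment:

- $K$ is unfinished,
- no processor other than $P$ is on, and
- fewer than four wake-ups have occurred in this round.

Let $w$ be the total size of $K$ and these slot jobs.

*Feasibility.* A slot job that is not run on $P$ causes a wake-up, so there are at most three such jobs. Moreover, $P$ spends at least $\varepsilon$ of $[t_0,t_0+\zeta]$ not running trap jobs. This is because either it must finish $J$, or $t_1>t_0+2\varepsilon$. Hence, whenever the algorithm meets its deadlines,
$$
w\le\zeta-\varepsilon+3\delta\le z-\varepsilon+3\delta.
$$
Apply this inductively to the input released so far. One more slot job keeps the total size below $z$, so the input remains feasible. Offline, the slot jobs run in their slots and $K$ runs in the remaining time. Since $w\le\zeta$, all of them finish by $t_0+\zeta$.

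*Online cost.* Some processor is on throughout $[t_0+\zeta,s')$. If the round has at least four wake-ups, its cost is at least
$$
4+\ell-\zeta+(b-1)w\ \ge\ 2+\ell+p+(b-1)w,
$$
since $p,\zeta\le1$.

Suppose instead that it has at most three. In a slot that begins with no other processor on, $K$ can run only if another processor is woken for the slot job. Thus, after $t_1$, a second processor is on whenever $K$ runs, except in the at most three slots in which such a processor turns off. Two processors are therefore on together for at least $p-4\delta>0$ units of time.

This requires two wake-ups. A gap in $[t_0,s')$ with all processors off requires a third, which pays for all such gaps. So the online cost is at least
$$
2+\ell+p+(b-1)w-4\delta.
$$

In both subcases, (11) shows that Lemma EC.1 applies. Thus (9) holds in every round. For $b=1$ we have $\beta=\rho$, and (2) becomes $\rho^3=2\rho^2+\rho+1$. ∎
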